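\documentclass[a4paper,oneside,reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,hmargin=2.2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Partial Plank Coverings of the Ball without Brunn--Minkowski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A plank is a region of Euclidean space bounded by two parallel hyperplanes, and its width is the distance between them. K\'aroly Bezdek asked which planks of a given total width cover the largest part of a ball. Bakaev and Polyanskii proved that one central plank is best. They combined Bang's argument with Minkowski subtraction and the Brunn--Minkowski inequality.

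We give a short, self-contained proof in which everything after Bang's argument is replaced by one integration along rays. The same computation determines the optimal arrangements.
\end{abstract}

\maketitle

\section{Introduction}

We work in the Euclidean space $\E^d$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and write $B^d$ for the closed unit ball about the origin. A \emph{plank} of width $w$ is a region bounded by two parallel hyperplanes that are $w$ apart. It is \emph{centered} if it is symmetric about the origin. Boundaries do not affect volumes, so we take all planks to be open.

Answering a question that goes back to Tarski~\cite{Tar32}, Bang~\cite{Ban50,Ban51} showed that finitely many planks covering a convex body are together at least as wide as the thinnest single plank covering it. In particular, planks $P_1,\ldots,P_n$ of total width $W<2$ leave a part of $B^d$ uncovered.

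K\'aroly Bezdek~\cite[Problem~5.1]{Bez13} asked whether this part is smallest exactly when the planks fit together into one centered plank of width $W$. He confirmed this for two planks, for three planks when $d\geq3$, and for any number of planks when $d=3$. The last two cases rest on the formula for the area of a spherical zone, in the spirit of Moese~\cite{Moe32}.

Bakaev and Polyanskii~\cite{BP26} solved the problem in full. Their proof, the only earlier one known to us, has four steps. Bang's argument bounds the uncovered volume from below by the volume of an intersection $A$ of unit balls. The concavity of Minkowski subtraction places a Minkowski combination of congruent lenses inside $A$. The Brunn--Minkowski inequality compares this combination with one lens. Finally, the lens is cut into the two caps that a centered plank leaves uncovered. Uniqueness comes from the equality case of the Brunn--Minkowski inequality.

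We keep the first step and replace the other three by an exact formula for the volume of $A$, Lemma~\ref{lem:formula}, which follows from the fundamental theorem of calculus. In this formula each plank contributes the integral of an explicit function over some set, and we bound the integral by that of the positive part of the function. This proves the result of Bakaev and Polyanskii, stated as Theorem~\ref{thm:main}, in every dimension and together with its equality case. No result from the literature is assumed.

\section{A reduction to centered planks}

Fix planks of total width $W<2$ and write them as
\[
    P_i=\{x\in\E^d:|\langle x,u_i\rangle-c_i|<r_i\},
    \qquad i=1,\ldots,n,
\]
with $|u_i|=1$ and $r_i>0$. For $\varepsilon\in\{\pm1\}^n$, set
\[
    v(\varepsilon):=\sum_{i=1}^n\varepsilon_ir_iu_i,
    \qquad\text{so that}\qquad
    |v(\varepsilon)|\leq r:=\sum_{i=1}^n r_i=\frac W2<1.
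\]

\subsection{The Bang map}

This section is not new. The argument is Bang's~\cite{Ban51}, Bezdek drew a volume estimate from it in \cite[Theorem~5.7]{Bez13}, and its formulation as a map is taken from \cite[Section~2.1]{BP26}. For the centered case, see also \cite{Bal21,Pol21}.

Given $t\in\E^d$, let $\varepsilon(t)$ be the lexicographically first maximizer of
\[
    \Phi_t(\varepsilon):=|t+v(\varepsilon)|^2-2\sum_{i=1}^n\varepsilon_ir_ic_i .
\]
The \emph{Bang map} of the planks is $F(t):=t+v(\varepsilon(t))$.

\begin{lemma}\label{lem:bang}
The space $\E^d$ splits into finitely many convex sets on each of which $F$ is a translation. For all $t$ and $i$,
\begin{equation}\label{eq:signs}
    \varepsilon_i(t)\bigl(\langle F(t),u_i\rangle-c_i\bigr)\geq r_i .
\end{equation}
The map $F$ is injective and preserves volume, and its image misses all the planks.
\end{lemma}

\begin{proof}
The differences $\Phi_t(\varepsilon)-\Phi_t(\delta)$ are affine in $t$. Hence each level set of $\varepsilon(t)$ is given by finitely many linear inequalities, strict or not, which proves the first claim.

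Let $x=F(t)$ and $\varepsilon=\varepsilon(t)$. Reversing the sign $\varepsilon_i$ lowers $\Phi_t$ by
\[
    |x|^2-|x-2\varepsilon_ir_iu_i|^2-4\varepsilon_ir_ic_i
    =4r_i\Bigl(\varepsilon_i\bigl(\langle x,u_i\rangle-c_i\bigr)-r_i\Bigr).
\]
This number is nonnegative, which is \eqref{eq:signs}. So $x\notin P_i$, and $\varepsilon_i$ is the sign of $\langle x,u_i\rangle-c_i$. Thus $x$ determines $\varepsilon$, and hence $t$. An injective piecewise translation preserves volume.
\end{proof}

\subsection{Centering the planks}

Let $G$ be the Bang map of the planks obtained by replacing every $c_i$ with $0$. By definition,
\begin{equation}\label{eq:max}
    |G(t)|=\max_{\varepsilon}|t+v(\varepsilon)| .
\end{equation}
Set
\[
    A:=\{t\in\E^d:|G(t)|\leq1\},
    \qquad
    X:=G(\E^d\setminus A)=G(\E^d)\setminus B^d .
\]
By \eqref{eq:max}, we have $|F(t)|\leq|G(t)|$, so $F(A)\subseteq B^d$. Lemma~\ref{lem:bang} now gives the following bound.

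\begin{corollary}\label{cor:uncovered}
The uncovered part of the ball satisfies $\vol_d\bigl(B^d\setminus\bigcup_{i=1}^nP_i\bigr)\geq\vol_d(A)$.
\end{corollary}

\section{Euclidean ball}

We express the volume of $A$ as an integral over the set $X$, which lies \emph{outside} the ball. For $|x|>1$, define the weight
\[
    \varphi(x):=\frac{(1-r^2)^{d/2}}{(|x|^2-r^2)^{d/2+1}} .
\]
It is positive, rotation invariant, and $O(|x|^{-d-2})$. In particular, all the integrals below converge absolutely.

\begin{lemma}\label{lem:formula}
We have
\[
    \vol_d(A)=(1-r^2)^{d/2}\vol_d(B^d)
    -\sum_{i=1}^n r_i\int_X\bigl(|\langle x,u_i\rangle|-r\bigr)\varphi(x)\dd x .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $\theta$. By \eqref{eq:max}, the set $A$ is an intersection of finitely many unit balls, each with the origin in its interior. So the ray $\{s\theta:s\geq0\}$ leaves $A$ at a single point $\rho\theta$, where $\rho=\rho(\theta)$ and $|G(\rho\theta)|=1$. For $s\geq\rho$, consider
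\[
    h(s):=s^d\left(\frac{1-r^2}{|G(s\theta)|^2-r^2}\right)^{d/2}.
\]
This function is continuous by \eqref{eq:max}, and $h(\rho)=\rho^d$. Since $|G(t)-t|\leq r$, it tends to $(1-r^2)^{d/2}$ as $s\to\infty$.

By Lemma~\ref{lem:bang}, the ray splits into finitely many intervals on which $G$ is a translation. Inside one of them, write $x=G(s\theta)=s\theta+v$ with $v=v(\varepsilon)$ constant. The derivative of $|x|^2$ with respect to $s$ is $2\langle x,\theta\rangle=2\langle x,x-v\rangle/s$, so
\[
    h'(s)=d\,s^{d-1}\bigl(|x|^2-r^2-\langle x,x-v\rangle\bigr)\varphi(x)
    =d\,s^{d-1}\bigl(\langle x,v\rangle-r^2\bigr)\varphi(x).
\]
Inequality \eqref{eq:signs}, applied to $G$, shows that $\varepsilon_i\langle x,u_i\rangle=|\langle x,u_i\rangle|$. As $r^2=\sum_i r_ir$, we obtain $h'(s)=d\,s^{d-1}f(x)$, where
\[
    f(x):=\sum_{i=1}^n r_i\bigl(|\langle x,u_i\rangle|-r\bigr)\varphi(x).
\]
Therefore
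\[
    \frac{(1-r^2)^{d/2}-\rho^d}{d}=\int_\rho^\infty f(G(s\theta))\,s^{d-1}\dd s .
\]
Integrating over $\theta\in S^{d-1}$ and recognizing polar coordinates on both sides, we get
\[
    (1-r^2)^{d/2}\vol_d(B^d)-\vol_d(A)
    =\int_{\E^d\setminus A}f(G(t))\dd t
    =\int_X f(x)\dd x .
\]
The last equality holds because $G$ is an injective piecewise translation.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P_1,\ldots,P_n$ be planks in $\E^d$ of total width $W<2$, and let $P$ be a centered plank of width $W$. Then
\[
    \vol_d\left(B^d\cap\bigcup_{i=1}^nP_i\right)\leq\vol_d(B^d\cap P).
\]
For $d\geq2$, equality holds if and only if $\bigcup_{i=1}^nP_i$ is, up to boundaries, a centered plank of width~$W$.
\end{theorem}

\begin{proof}[Proof of the inequality]
For a unit vector $u$, let $X_u:=\{x:|x|>1,\ |\langle x,u\rangle|>r\}$. Outside the ball, this is exactly where $|\langle x,u\rangle|-r$ is positive, so
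\begin{equation}\label{eq:positive}
    \int_X\bigl(|\langle x,u\rangle|-r\bigr)\varphi(x)\dd x
    \leq
    \int_{X_u}\bigl(|\langle x,u\rangle|-r\bigr)\varphi(x)\dd x=:I .
\end{equation}
By rotation invariance, $I$ depends only on $d$ and $r$. Corollary~\ref{cor:uncovered} and Lemma~\ref{lem:formula} give
\begin{equation}\label{eq:chain}
    \vol_d\left(B^d\setminus\bigcup_{i=1}^nP_i\right)
    \geq\vol_d(A)
    \geq(1-r^2)^{d/2}\vol_d(B^d)-rI .
\end{equation}

Now apply this to the family consisting of $P=\{x:|\langle x,u\rangle|<r\}$ alone, which has the same $r$. Its Bang map is $G(t)=t+\operatorname{sgn}(\langle t,u\rangle)\,ru$ for $t\notin u^\perp$. Up to null sets, the image of $G$ is the whole complement of $P$, so $G(A)=B^d\setminus P$ and $X=X_u$. For this family, both inequalities in \eqref{eq:chain} are thus equalities. Hence the right-hand side of \eqref{eq:chain} is $\vol_d(B^d\setminus P)$, as required.
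\end{proof}

\begin{proof}[Proof of the equality case]
The ``if'' part is clear. Conversely, let $d\geq2$ and suppose that equality holds. Then \eqref{eq:positive} is an equality for each $u=u_i$. Its integrand vanishes only on two hyperplanes, so every $X_{u_i}$ coincides with $X$ up to a null set. If $u_i\neq\pm u_j$, there is a point $y\in X_{u_i}$ orthogonal to $u_j$, and a neighborhood of $y$ lies in $X_{u_i}\setminus X_{u_j}$. This is impossible, so the planks are parallel.

Their union is then $\{x:\langle x,u_1\rangle\in J\}$, where $J$ is a finite union of intervals of total length at most $2r$. Let $g(s):=\vol_{d-1}\{x\in B^d:\langle x,u_1\rangle=s\}$. The function $g-g(r)$ is positive for $|s|<r$ and negative for $|s|>r$. So the covered volume is
\[
    \int_J g\leq 2r\,g(r)+\int_J\bigl(g-g(r)\bigr)\leq\int_{-r}^{r}g=\vol_d(B^d\cap P),
\]
and equality forces $J=(-r,r)$ up to finitely many points.
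\end{proof}

\section{Discussion}

The weight $\varphi$ is dictated by the extremal case. Suppose that in Lemma~\ref{lem:formula} we start from $h(s)=s^d\psi(q)$, where $q=|G(s\theta)|^2$ and $\psi$ is unknown. Then
\[
    h'(s)=s^{d-1}\Bigl(d\,\psi(q)+2\psi'(q)\bigl(q-\langle x,v\rangle\bigr)\Bigr).
\]
For the passage to the positive part to lose nothing for one centered plank, this expression should change sign on the boundary of that plank, where $\langle x,v\rangle=r^2$. This gives $d\,\psi(q)+2\psi'(q)(q-r^2)=0$, whose solutions are the multiples of $(q-r^2)^{-d/2}$.

Two of the devices used above are familiar. Splitting an intersection of balls into farthest-point cells and varying the radius is standard in work on the Kneser--Poulsen conjecture; see \cite{BC02}. Inequality~\eqref{eq:positive} is the simplest instance of the bathtub principle~\cite[Theorem~1.14]{LL01}. We are not aware of an earlier appearance of Lemma~\ref{lem:formula}. For one plank the set $A$ is a lens. Lenses are also extremal among intersections of congruent balls in Borisenko's reverse isoperimetric problem, recently solved by Drach and Tatarko~\cite{DT26}.

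Our argument is specific to the ball. Bakaev and Polyanskii also prove that one plank is optimal for each planar convex body, and they conjecture the same in all dimensions \cite[Conjecture~1]{BP26}. We do not address these statements.

\end{document}
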